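# Well-posedness of the evaporation front problem in a critical space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the elliptic–parabolic free boundary problem for an evaporation front in a porous medium. Under the Rayleigh–Taylor condition we prove local well-posedness, in every dimension, for arbitrarily large initial fronts in the critical space $B^1_{\infty,1}$ and initial humidities in $C^1$. Uniqueness holds among all $C^1$ solutions, and the front is real analytic in space and time for $t>0$. Generic data whose Rayleigh–Taylor function is negative somewhere admit no classical solution.

## 1. Introduction

Let $n\ge2$, $d=n-1$, $\mathbb T=\mathbb R^d/\mathbb Z^d$ and $\Omega=\mathbb T\times(0,1)$, with points $X=(x,z)$. We consider the model of Il'ichev and Tsypkin [IT], in the dimensionless form of Lippoth and Prokert [LP]. The front is the graph $z=h(x,t)$, the water pressure is $1+u^-$, and the humidity is $1+u^+$. The bulk equations are

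$$
\begin{gathered}
\Delta u^-=0\ \text{ in }\{0<z<h\},\qquad \partial_tu^+=\Delta u^+\ \text{ in }\{h<z<1\},\\
u^\pm|_{z=h}=0,\qquad u^-|_{z=0}=u^+|_{z=1}=-1,
\end{gathered}\tag{1.1}
$$

and the front moves according to

$$
h_t=\mathcal N:=-\alpha q^-+\beta q^++g,\qquad q^\pm:=(1+|\nabla h|^2)\,\partial_zu^\pm|_{z=h}.\tag{1.2}
$$

We have divided the interface law of [LP] by its coefficient $\mu$, and we allow arbitrary $\alpha,\beta,g\in\mathbb R$. The data are $h_0=h(0)$ and $u_0=u^+(0)$. The *Rayleigh–Taylor function* is

$$a=-\frac{\alpha q^-+\beta q^+}{1+|\nabla h|^2}.$$

The well-posedness condition of [LP] is $a(\cdot,0)>0$.

### Previous results

To my knowledge, the best result for (1.1)–(1.2) is the main theorem of [LP]. For compatible data with $a(\cdot,0)>0$ and

$$h_0,\ u_0\in W_p^{2-2/p},\qquad p>n+\tfrac32+\sqrt{2n+\tfrac14},$$

it gives short-time existence, and uniqueness within an $L^p$ maximal regularity class. For $n=3$ this requires $p>7$, so the front must be better than $C^{1+3/7}$.

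More is known for related problems.

- For the Muskat problem with viscosity contrast, Nguyen and Pausader [NP] treat all subcritical Sobolev spaces. Nguyen [N] treats small data in $\dot B^1_{\infty,1}$. Abels, Matioc and Walker [AMW] treat large data in $B^{1+1/p}_{p,1}(\mathbb R)$, $1<p<\infty$, in two dimensions.
- For equal viscosities, the Muskat problem is solvable for $C^1$ data [CNX].
- Analyticity for the classical Stefan problem is proved in [PSS].
- Rough Stefan and Hele-Shaw fronts have been studied through comparison principles [CK, AS].

None of these results covers the coupled system (1.1)–(1.2), in which either phase may be destabilizing and no comparison principle is available in general.

### New results

Let $\Delta_j$, $j\ge0$, be the usual inhomogeneous Littlewood–Paley blocks with radial kernels, and let $S_j=\sum_{i\le j}\Delta_i$. Put

$$c_j(f)=2^j\|\Delta_jf\|_\infty,\qquad B=B^1_{\infty,1}(\mathbb T)=\Big\{f:\ \|f\|_B=\sum_jc_j(f)<\infty\Big\}.$$

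Then $C^{1+s}\subset C^{1,\mathrm{Dini}}\subset B\subset C^1$ for every $s>0$. We pull the phases back to $\Omega$ by

$$\hat u^-(x,\zeta)=u^-(x,(1-\zeta)h),\qquad \hat u^+(x,\zeta)=u^+(x,h+\zeta(1-h)).$$

A *classical solution* on $[0,T]$ is a pointwise solution of (1.1)–(1.2) with

$$h\in C^1(\mathbb T\times[0,T]),\qquad 0<h<1,\qquad \hat u^\pm\in C([0,T];C^1(\overline\Omega)).$$

The data space is

$$\mathcal D=\{(h_0,\hat u_0)\in B\times C^1(\overline\Omega):\ 0<h_0<1,\ \ \hat u_0=-\zeta\text{ on }\partial\Omega\}.$$

By Lemma 3 below, $a(\cdot,0)\in C(\mathbb T)$ is well defined and depends continuously on the datum. Hence $\mathcal O=\{a(\cdot,0)>0\}$ is open in $\mathcal D$.

**Theorem 1.**

**(a) Existence and continuous dependence.** Every datum in $\mathcal O$ has a classical solution with $(h,\hat u^+)\in C([0,T^*);\mathcal O)$, where $T^*\in(0,\infty]$ is maximal. The time $T^*$ is lower semicontinuous in the datum. For $T<T^*$, the solution depends continuously on the datum in $C([0,T];B\times C^1(\overline\Omega))$.

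**(b) Uniqueness.** Two classical solutions on $[0,T]$ with the same data coincide if one of them has $a>0$.

**(c) Analyticity.** For every classical solution on $[0,T]$ with $a>0$, the front $h$ is real analytic on $\mathbb T\times(0,T)$.

**(d) Continuation.** If $T^*<\infty$, then either $\inf_{\mathbb T\times[0,T^*)}\min\{h,1-h,a\}=0$, or $\{h(t):t<T^*\}$ is not relatively compact in $B$. In the latter case $\|h(t)\|_{C^{1+s}}$ is unbounded as $t\uparrow T^*$ for every $s>0$.

**Theorem 2.** If a classical solution exists on some interval $[0,T]$, then $h_0\in C^{1+s}_{\rm loc}(\{a(\cdot,0)<0\})$ for every $s<1$. Consequently, in the open set of data with $\min a(\cdot,0)<0$, those admitting a classical solution form a meagre set. This holds in $\mathcal D$, and also in $\mathcal D\cap(W_p^{2-2/p}\times W_p^{2-2/p})$ with the Sobolev topology, for each $p\in(n+2,\infty)$.

Theorem 1 covers $W_p^{2-2/p}$ data for all $p>n+2$. By Sobolev embedding, the solutions of [LP] are classical. They therefore agree with ours and have analytic fronts while $a>0$. We do not rederive their $L^p$ estimates up to $t=0$, and we do not treat the degenerate case $\min a(\cdot,0)=0$.

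The regularity assumptions are at the natural limit for classical solutions. The condition $u_0\in C^1$ is necessary. The space $B$ is critical for the scaling $h\mapsto\lambda^{-1}h(\lambda x,\lambda t)$ of the principal part, and it is the largest Besov space contained in $C^1$. It cannot be replaced by $C^1$, because $\nabla u^-$ can be unbounded in a $C^1$ domain (see [AN]).

### Method

We test the bulk equations with harmonic wave packets attached to an approximate tangent plane of the front. This gives a dissipative estimate for each block $\Delta_jh$ that requires only continuity of $\nabla u^\pm$ (Section 5). Conversely, compactness of the fronts in $B$ gives equicontinuity of $\nabla u^\pm$ (Section 4). These two facts close the a priori estimate.

Several tools are borrowed. Harmonic test functions are used for free boundaries in [R, AFM]. The $H^{-1}$ method is classical for the Stefan problem [D]; here the Rayleigh–Taylor condition replaces its monotonicity assumption. We also use a standard flatness iteration (compare [LZ]), pointwise freezing of coefficients (compare [CHN]), Tao's frequency envelopes, and Angenent's parameter trick [A].

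Constants may always depend on $n,\alpha,\beta,g$.

## 2. Preliminaries

We identify functions on $\mathbb T$ with periodic functions on $\mathbb R^d$. A bounded subset of $B$ is relatively compact if and only if the tails $\sum_{i\ge j}c_i(f)$ tend to zero uniformly on it. On a compact subset of $B$, uniform convergence implies convergence in $B$.

Define $(\mathsf Tc)_j=\sum_i2^{-|i-j|}c_i$ and $b_j(f)=(\mathsf Tc(f))_j$. The operator $\mathsf T$ is positive and has norm at most $3$ on $\ell^1$ and on $\ell^\infty$. For $y\in\mathbb R^d$ set

$$\ell_{j,y}f(x)=S_jf(y)+\nabla S_jf(y)\cdot(x-y),\qquad F_j(f;y)=\sup_x\frac{2^j|f(x)-\ell_{j,y}f(x)|}{(1+2^j|x-y|)^3}.$$

Taylor's formula gives

$$|f-\ell_{j,y}f|(x)\le\sum_{i>j}|\Delta_if(x)|+|x-y|^2\sum_{i\le j}\sup_{[x,y]}|\nabla^2\Delta_if|.\tag{2.1}$$

By Bernstein's inequality,

$$F_j(f;y)\le Cb_j(f)\le C_s2^{-js}\|f\|_{C^{1+s}},\qquad 0\le s<1.\tag{2.2}$$

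Since $S_j$ reproduces affine functions, we also have

$$|\nabla f(x)-\bar m|\le\epsilon(1+2^j|x-y|)\ \ \forall x\quad\Longrightarrow\quad|\nabla S_jf(y)-\bar m|+F_j(f;y)\le C\epsilon.\tag{2.3}$$

Now let $h\in C^1$, and let $u^\pm$ solve (1.1) with spatial gradients continuous up to the boundary. Extend $u^\pm$ by zero across the front, and put $\mathbf 1_+=1$, $\mathbf 1_-=0$. Let $\Phi$ be smooth in $X$, $C^1$ in $t$, and compactly supported in $\Omega$ or in its lift $\mathbb R^d\times(0,1)$. Then

$$\int q^\pm\Phi(x,h,t)\,dx=\pm\int u^\pm\Delta\Phi\,dX+\mathbf 1_\pm\Big(\int u^+\Phi_t\,dX-\frac d{dt}\int u^+\Phi\,dX\Big).\tag{2.4}$$

To see this, apply Green's formula on $\{\pm(z-h)>\tau\}$, integrate in time, and let $\tau\downarrow0$.

## 3. Uniqueness

We prove Theorem 1(b). For a classical solution put

$$w=-\alpha u^--\beta u^+,\qquad\chi=1_{\{z>h\}},\qquad e=\chi(1+w).$$

For time-independent $\Phi$ we have $\frac d{dt}\int\chi\Phi=-\int h_t\Phi(x,h)\,dx$ and $\int\chi\Phi_z=-\int\Phi(x,h)\,dx$. So (1.2) and (2.4) give

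$$e_t=\Delta w-g\chi_z\quad\text{in distributions.}$$

Take two solutions with the same data and write $[f]=f_1-f_2$. By restarting at the last time up to which they agree, it suffices to show that they agree for small $t$ when $a(\cdot,0)>0$.

Let $-\Delta\psi=[e]$ with $\psi\in H^2\cap H_0^1(\Omega)$. Since $[w]\in L^\infty_tH^1_0$,

$$\frac12\frac d{dt}\|\nabla\psi\|_2^2=-\int[e][w]+g\int[\chi]\psi_z.\tag{3.1}$$

Put $V=[\chi w]$, so that $[e]=[\chi]+V$. Where $\chi_1=\chi_2$, we have $[e][w]=V^2$.

It remains to consider the gap between the fronts. Fix $x$ and suppose, by symmetry, that $h_1<h_2$ there. Let $A^\pm(x)$ be the one-sided values of $w_z$ at the initial front, so that $A^++A^-=a(x,0)$. For $h_1<z<h_2$, uniformly as $t\to0$,

$$[e]=1+O(|[h]|),\qquad V=O(|[h]|),\qquad[w]=A^+(z-h_1)+A^-(h_2-z)+o(|[h]|).$$

Hence

$$\int_{h_1}^{h_2}\big([e][w]-V^2\big)\,dz=\tfrac12\big(a(x,0)+o(1)\big)[h]^2.$$

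For small $t$ it follows that $\int[e][w]\ge\|V\|_2^2+c\|[h]\|_2^2$.

Choose $\vartheta\in C_c^\infty(0,1)$ equal to $1$ on an interval containing the ranges of $h_1$ and $h_2$. Then $[\chi]=\vartheta(z)(-\Delta\psi-V)$, and integration by parts gives

$$\int[\chi]\psi_z=\int\vartheta'\big(\psi_z^2-\tfrac12|\nabla\psi|^2\big)-\int\vartheta V\psi_z.$$

Thus (3.1) yields

$$\frac d{dt}\|\nabla\psi\|_2^2+c\|[h]\|_2^2\le C\|\nabla\psi\|_2^2.$$

Since $\psi(0)=0$, Gronwall's inequality gives $h_1=h_2$. The maximum principle then gives $u_1^\pm=u_2^\pm$. ∎

## 4. The bulk equations with a prescribed front

Fix $\delta,M>0$. Let $\mathcal C\subset B$ be a compact set of functions with values in $[\delta,1-\delta]$. Let $\mathcal V\subset C^1(\overline\Omega)$ be a compact set of functions equal to $-\zeta$ on $\partial\Omega$. The class

$$\mathcal H=\{h:[0,1]\to\mathcal C:\ \|h(t)-h(t')\|_\infty\le M|t-t'|\}$$

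is compact in the uniform topology. A front defined on a shorter interval is extended as a constant in time.

For $h\in\mathcal H$ and $\hat u_0\in\mathcal V$, the problems (1.1) have unique continuous solutions by Perron's method, since $h$ is Lipschitz.

**Lemma 3.** The map $(h,\hat u_0,t)\mapsto\hat u^\pm(t)$ is continuous from $\mathcal H\times\mathcal V\times[0,1]$ to $C^1(\overline\Omega)$. In particular, it is uniformly continuous and has compact range.

*Proof.* All constants and $o(\cdot)$ terms below are uniform in $h$, $\hat u_0$ and the base point. The maximum principle bounds $u^\pm$.

We estimate the gradient of $u=u^+$. Each $u^-(\cdot,t)$ is a stationary caloric function, so the same argument applies to it, without the part concerning the initial time.

Let $D_+=\{h<z<1,\ t>0\}$. Fix a front point $X_0=(x_0,h(x_0,t_0))$, and put $Q_r=B_r(X_0)\times(t_0-r^2,t_0]$.

*Step 1: one scale.* Let $Q_r\subset\{t>0,\ z<1\}$, let $e$ be a unit vector, and put $\sigma=e\cdot(X-X_0)$. Suppose that $\gamma\le\theta\le1/16$ and

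$$Q_r\cap\{\sigma>\gamma r\}\subset Q_r\cap D_+\subset\{\sigma>-\gamma r\},\qquad|u-A\sigma|\le Er\ \text{ in }Q_r\cap D_+.$$

We claim that there is $A'$ with $|A'-A|\le CE$ and

$$|u-A'\sigma|\le C\big(\theta^2E+\gamma(E+|A|)\big)r\quad\text{in }Q_{\theta r}\cap D_+,\tag{4.1}$$

where $C=C(n)$.

Rescale to $r=1$, and put $v=u-A\sigma$ and $Q^+_\varrho=Q_\varrho\cap\{\sigma>0\}$. Let $\Psi$ be caloric in $Q^+_{7/8}-\gamma e$, with value $0$ on the flat side and $1$ on the rest of the parabolic boundary. On the front, $|v|\le\gamma|A|$. So the maximum principle gives $|v|\le\gamma|A|+E\Psi$. Since $\Psi\le C(\sigma+\gamma)$ in $Q_{3/4}$, we obtain

$$|v|\le C\gamma(E+|A|)\quad\text{in }Q_{3/4}\cap\overline{D_+}\cap\{\sigma\le\gamma\}.$$

Next let $\tilde v$ be caloric in $Q^+_{1/2}+\gamma e$, with value $0$ on the flat side and $v$ on the rest of the parabolic boundary. Then $|\tilde v|\le E$ and $|v-\tilde v|\le C\gamma(E+|A|)$. Odd reflection and interior estimates give

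$$|\tilde v-A''(\sigma-\gamma)|\le C\theta^2E\quad\text{in }Q_\theta\cap\{\sigma>\gamma\}$$

for some $|A''|\le CE$. This proves (4.1) with $A'=A+A''$.

*Step 2: iteration.* Let $e_j$ be the unit normal to the graph of $\ell_{j,x_0}h(t_0)$ with positive last component. By (2.2) and the Lipschitz bound in time, the flatness hypothesis of Step 1 holds at scale $2^{-j}$ with $e=e_j$ and

$$\gamma_j=C\big(b_j(h(t_0))+2^{-j}\big).$$

These sequences are bounded in $\ell^1$ and have uniformly small tails. Fix $\theta=2^{-l}\le 1/16$ with $C(n)\theta\le1/4$. Then $|e_{j+l}-e_j|\le C\gamma_j$.

Let $J$ be larger than a suitable fixed constant, with $4^{-J}\le t_0$. Suppose that, for $j=J$,

$$|u-G_j\cdot(X-X_0)|\le E_j2^{-j}\ \text{ in }Q_{2^{-j}}\cap D_+,\qquad G_j\in\mathbb Re_j.$$

By Step 1, the same holds for all $j\in J+l\mathbb N$, with

$$E_{j+l}=\tfrac12E_j+C\gamma_j|G_j|,\qquad|G_{j+l}-G_j|\le C(E_j+\gamma_j|G_j|).$$

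The quantity $N_j=|G_j|+2CE_j$ satisfies $N_{j+l}\le(1+C'\gamma_j)N_j$, so $N_j\le C''N_J$. Put

$$\Gamma_j=\sum_i\min\{1,2^{(i-j)/l}\}\gamma_i,$$

which decreases to zero uniformly. Summing the recursion shows that $G_j$ converges to a vector $G$ with $|G-G_J|\le C(E_J+N_J\Gamma_J)$, and that

$$|u-G\cdot(X-X_0)|\le C2^{-j}\big(2^{(J-j)/l}E_J+N_J\Gamma_j\big)\quad\text{in }Q_{2^{-j}}\cap D_+,\quad j\ge J.\tag{4.2}$$

Thus $G$ is the spatial derivative of $u$ at $(X_0,t_0)$. In particular, it does not depend on how the iteration is started.

*Step 3: the initial layer.* Let $X^0=(x_0,h(x_0,0))$, $G^0=\nabla u_0(X^0)$ and $v=u-G^0\cdot(X-X^0)$. For each $\epsilon>0$,

$$|v|\le\epsilon|X-X^0|+C_\epsilon\big(|X-X^0|^2+t\big)$$

on the parabolic boundary of the lifted domain. On $t=0$ and on $z=1$, this follows from the equicontinuity of $\nabla u_0$. On the front, the value of $v$ differs by $O(t)$ from its initial value at $(x,h(x,0))$.

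Since $|X-X^0|\le r+|X-X^0|^2/r$, the maximum principle gives

$$|v|\le\epsilon r+(\epsilon/r+C_\epsilon)\big(|X-X^0|^2+2nt\big)\quad\text{in }D_+$$

for every $r>0$. Hence, as $r\to0$, uniformly for $t_0\le4r^2$,

$$|u-G^0\cdot(X-X_0)|=o(r)\quad\text{in }Q_r\cap\overline{D_+}.\tag{4.3}$$

For small $t_0>0$, choose $J$ with $4^{-J}\le t_0<4^{1-J}$. The vector $G^0$ is normal to the initial front, and

$$\|\nabla S_Jh(t_0)-\nabla h(0)\|_\infty\le C2^Jt_0+o(1)=o(1)\qquad(t_0\to0).$$

By (4.3), Step 2 can therefore start with $G_J=(G^0\cdot e_J)e_J$ and $E_J=o(1)$. In particular $G=G^0+o(1)$. For $t_0=0$, put $G=G^0$.

*Step 4: conclusion.* Fix $\epsilon>0$. Use (4.2) for $r\le2^{-J}$ and (4.3) for $r\ge2^{-J}$. This gives $\tau,r_0>0$ such that, for $t_0\le\tau$,

$$|u-G\cdot(X-X_0)|\le\epsilon r\quad\text{in }Q_r\cap\overline{D_+},\quad r\le r_0.\tag{4.4}$$

For $t_0\ge\tau$, start Step 2 at a fixed $J$ with $G_J=0$ and $E_J=C2^J$. This gives (4.4) again, after decreasing $r_0$. The two cases also show that $G$ is uniformly bounded.

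Apply the interior gradient estimate to $u-G\cdot(X-X_0)$ in a backward cylinder of radius $cr$ at $(X_0+(0,r),t_0)$. If this cylinder meets $t=0$, the estimate contains the additional term $C\sup|\nabla u_0-G|$, taken over its base. That term is $o(1)$ as $r\to0$. By (4.4),

$$\nabla u(X_0+(0,r),t_0)\to G\quad\text{uniformly as }r\downarrow0.$$

At any fixed distance from the front, the functions $\nabla u(\cdot,t)$ are bounded and equicontinuous. This follows from interior estimates, odd reflection of $u+1$ at $z=1$, and the equicontinuity of $\nabla u_0$. By the uniform convergence just proved, they are bounded and equicontinuous up to the front. So all $\hat u^\pm(t)$ lie in one compact subset of $C^1(\overline\Omega)$.

Finally, compare two solutions on the intersection of their domains. The gradient bound and the maximum principle give

$$\|\hat u_1^\pm-\hat u_2^\pm\|_\infty\le C\big(\|h_1-h_2\|_\infty+\|\hat u_{0,1}-\hat u_{0,2}\|_\infty\big).\tag{4.5}$$

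The same comparison shows that $\hat u^-$ is continuous in $t$. The map in the lemma is therefore continuous into $C(\overline\Omega)$, and by compactness it is continuous into $C^1(\overline\Omega)$. ∎

## 5. The dyadic estimate

For $\kappa\in[0,1]$ let $\mathcal J_\kappa=(1-\kappa\Delta_x)^{-1}$. This operator is convolution with a probability measure. Put $\omega_j=2^j/(1+\kappa4^j)$ and $U=(\nabla h,q^-,q^+)$.

**Lemma 4.** Let $h,u^\pm$ have the regularity of a classical solution on a time interval $I$. Suppose that they satisfy (1.1) and

$$h_t=\mathcal J_\kappa\mathcal N,\qquad\delta\le h\le1-\delta,\qquad|\nabla h|,\ |\nabla u^\pm|\le M.$$

Let $\bar U=(\bar m,\bar q^-,\bar q^+)$ be a value of $U$, and suppose that the corresponding value $\bar a$ of $a$ satisfies $|\bar a|\ge\delta$. Assume that

$$|U(x,t)-\bar U|\le\epsilon\quad\text{for }|x-y|\le R,\ t\in I.$$

Write $F_j(t)=F_j(h(t);y)$. If $t_0,t_1\in I$ and $\bar a(t_1-t_0)\ge0$, then for all $j\ge 0$,

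$$2^j|\Delta_jh(y,t_1)|\le Ce^{-c\omega_j|t_1-t_0|}F_j(t_0)+C\epsilon\Big|\int_{t_0}^{t_1}\omega_je^{-c\omega_j|t_1-t|}F_j(t)\,dt\Big|+C_R2^{-j}.\tag{5.1}$$

Here $c,C>0$ depend only on $\delta$ and $M$, while $C_R$ also depends on $R$.

*Proof.* Put $r=2^{-j}$. We may assume $r\le r_0(\delta,M)$, since otherwise the last term of (5.1) suffices. Let

$$\ell=\ell_{j,y}h(t),\qquad m(t)=\nabla\ell,\qquad\eta=h-\ell,\qquad\langle x\rangle=1+|x-y|/r,\qquad\rho=r^{-d}\langle x\rangle^{-d-10}.$$

Since $\nabla h$ and $h_t$ are bounded,

$$|m|\le C,\quad|m'|\le C/r,\quad|\ell_t|\le C\langle x\rangle,\quad|\eta|\le Cr\langle x\rangle,\quad|\eta|\le rF_j\langle x\rangle^3.\tag{5.2}$$

*Step 1: test functions.* Call $\phi(x,t)=r^{-d}\varphi((x-y)/r,t)$ a *packet of size $A(t)$* if the Fourier transform $\mathscr F\varphi$ is supported in $\{1/2\le|\xi|\le2\}$ and

$$\|\mathscr F\varphi\|_{C^N}+r\|\partial_t\mathscr F\varphi\|_{C^N}\le C_NA(t)\quad\text{for all }N.$$

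All moments of a packet vanish.

In the variables $x$ and $\sigma=z-\ell(x,t)$, the Laplacian is $\widetilde\Delta=(\nabla_x-m\partial_\sigma)^2+\partial_\sigma^2$. It annihilates $e^{ix\cdot\xi+\sigma\lambda_\pm}$, where

$$\lambda_\pm(m,\xi)=\frac{im\cdot\xi\mp\Lambda(m,\xi)}{1+|m|^2},\qquad\Lambda(m,\xi)=\sqrt{(1+|m|^2)|\xi|^2-(m\cdot\xi)^2}\ge|\xi|.$$

For a packet $\phi$ of size $A$, define, with $D=-i\nabla_x$,

$$W^\pm(x,\sigma,t)=\chi_0(x-y,\sigma)\,\chi_1(\pm\sigma/r)\,e^{\sigma\lambda_\pm(m,D)}\phi.$$

The smooth cutoff $\chi_1$ equals $1$ on $[-1,\infty)$ and $0$ on $(-\infty,-2]$. The cutoff $\chi_0$ is independent of $r$ and equals $1$ near the origin. We choose its support and $r_0$ so small that $W^\pm(x,z-\ell,t)$ is supported in $\{\delta/2<z<1-\delta/2\}$.

Integrate by parts in the Fourier integral and use (5.2). For $k\le2$ this gives

$$
\begin{gathered}
r^k|\nabla^k_{x,\sigma}W^\pm|+r|W_t^\pm|\le CA\rho\,e^{-c|\sigma|/r},\\
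|\widetilde\Delta W^\pm|\le CA\rho\,e^{-c|\sigma|/r}\quad\text{for }\pm\sigma\ge-r,\\
W^\pm(x,0)=\phi+O(Ar\rho),\qquad W^\pm_\sigma(x,0)=\lambda_\pm(m,D)\phi+O(A\rho).
\end{gathered}\tag{5.3}
$$

The errors in the last two lines come only from $\chi_0$. They are supported where $|x-y|+|\sigma|\ge c$, and there the rapid decay supplies any power of $r$.

*Step 2: the fluxes.* Put $v^\pm(x,\sigma,t)=u^\pm(x,\sigma+\ell,t)$ and $\mathcal E(t)=\iint v^+W^+\,dx\,d\sigma$. Identity (2.4) becomes

$$\int q^\pm W^\pm(x,\eta)\,dx=\pm\iint v^\pm\widetilde\Delta W^\pm+\mathbf 1_\pm\Big(\iint v^+(W_t^+-\ell_tW^+_\sigma)-\mathcal E'\Big).\tag{5.4}$$

We have $|v^\pm|\le M|\sigma-\eta|\le C(r\langle x\rangle+|\sigma|)$. By (5.2) and (5.3), $\mathcal E=O(Ar^2)$, and the second double integral is $O(Ar)$.

In the first double integral, the region $\pm\sigma\ge-r$ contributes $O(Ar^2)$. In the remaining region, $v^\pm$ vanishes unless $\pm\eta<\pm\sigma<-r$. This interval has length at most $|\eta|$, and $|v^\pm|\le M|\eta|$ on it. Its contribution is at most

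$$CAr^{-2}\int\rho\,\eta^2\,dx\le CAF_j^2.$$

Taylor expansion of $W^\pm(x,\eta)$ at $\sigma=0$ has a remainder with the same bound. Thus

$$\int q^\pm\big(\phi+\eta\,\lambda_\pm(m,D)\phi\big)\,dx=-\mathbf 1_\pm\mathcal E'+O\big(A(F_j^2+r)\big).$$

Put $\epsilon_r=\epsilon+Cr/R$. Then $|U-\bar U|\le\epsilon_r\langle x\rangle$ for all $x$, and (2.3) gives $|m-\bar m|+F_j\le C\epsilon_r$. So we may replace $q^\pm,m$ by $\bar q^\pm,\bar m$ in the term containing $\eta$, at a cost $O(A\epsilon_rF_j)$. We may then replace $\eta$ by $h$, since the moments vanish. Using $F_j\le C$ and $\int g\phi=0$, we obtain

$$\Big|\int\mathcal N\phi+\int h\,L(D)\phi+\beta\mathcal E'\Big|\le A(C\epsilon F_j+C_Rr),\tag{5.5}$$

where

$$L(\xi)=\beta\bar q^+\lambda_+(\bar m,\xi)-\alpha\bar q^-\lambda_-(\bar m,\xi),\qquad\operatorname{Re}L(\xi)=\bar a\,\Lambda(\bar m,\xi).\tag{5.6}$$

*Step 3: duality.* Let $K_j$ be the kernel of $\Delta_j$. For $t$ between $t_0$ and $t_1$, set

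$$\psi(t)=e^{-(t_1-t)\mathcal J_\kappa L(D)}K_j(\cdot-y),\qquad\phi=\mathcal J_\kappa\psi.$$

At frequency $\xi/r$, the symbol of $\mathcal J_\kappa L(D)$ is

$$\omega_j\,\frac{1+\kappa4^j}{1+\kappa4^j|\xi|^2}\,L(\xi).$$

On $1/2\le|\xi|\le2$, the middle factor is bounded below and is bounded together with each of its derivatives, uniformly in $\kappa$ and $j$. Since $\bar a(t_1-t)\ge0$, it follows that $\psi$ is a packet of size $e^{-c\omega_j|t_1-t|}$. Likewise, $\phi$ is a packet of size

$$A=r\omega_je^{-c\omega_j|t_1-t|}\le1.$$

Now

$$\frac d{dt}\int h\psi=\int\mathcal N\phi+\int h\,L(D)\phi.$$

At $t_1$ we have $\int h\psi=\Delta_jh(y,t_1)$. At $t_0$ we have

$$\Big|\int h\psi\Big|=\Big|\int\eta\psi\Big|\le Cre^{-c\omega_j|t_1-t_0|}F_j(t_0).$$

Integrate (5.5) in time, use $\mathcal E=O(r^2)$, and divide by $r$. This gives (5.1). ∎

## 6. Existence and continuation

### Proof of Theorem 1(a)

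Let $\mathcal K\subset\mathcal O$ be compact. We construct solutions for all data in $\mathcal K$ on a common time interval. Choose $\delta,M$ such that, for all these data, at $t=0$,

$$2\delta\le h\le1-2\delta,\qquad a\ge2\delta,\qquad|\nabla h|,\ |\nabla u^\pm|,\ |\mathcal N|\le M/2.$$

Put $T_0=\min\{1,\delta/M\}$. Write $\mathcal N[h]$ for the function $\mathcal N$ obtained by solving (1.1) with front $h$ and the given initial humidity.

*Step 1: approximate solutions.* Fix $\kappa\in(0,1]$. For $f\in C(\mathbb T\times[0,T_0])$ with $|f|\le M$, let

$$h_f=h_0+\int_0^t\mathcal J_\kappa f\,dt'.$$

We have $|\partial_th_f|\le M$ and $c_j(h_f(t)-h_0)\le C_\kappa M2^{-j}$. So all $h_f$ lie in one class $\mathcal H$, which depends on $\kappa$.

Let $\Pi$ be truncation to $[-M,M]$. By Lemma 3, the map $f\mapsto\Pi\mathcal N[h_f]$ is continuous and has relatively compact range. Schauder's fixed point theorem gives $h=h^\kappa\in C^1$ with

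$$h_t=\mathcal J_\kappa\Pi\mathcal N[h],\qquad h(0)=h_0.$$

*Step 2: a uniform lifespan.* Let $\epsilon=\epsilon(\delta,M)>0$ be as fixed below. Choose $R$ so that $|U(x,0)-U(y,0)|\le\epsilon/2$ for $|x-y|\le R$ and all data in $\mathcal K$. By Lemma 3, the function

$$\Theta(t)=\|h(t)-h_0\|_{C^1}+\sum_\pm\|\hat u^\pm(t)-\hat u^\pm(0)\|_{C^1}$$

is continuous. Choose $\epsilon'>0$, independent of $\kappa$ and of the datum, so that $\Theta(t)\le\epsilon'$ implies

$$|U(t)-U(0)|\le\epsilon/2,\qquad a\ge\delta,\qquad|\nabla h|,\ |\nabla u^\pm|,\ |\mathcal N|\le M.$$

Let $T_\kappa\le T_0$ be maximal with $\Theta\le\epsilon'$ on $[0,T_\kappa]$. The truncation is inactive on this interval.

Apply Lemma 4 at every $y$, with $\bar U=U(y,0)$ and $t_0=0$. By (2.2), the bounded sequence $\bar c_j=\sup_{t\le T_\kappa}c_j(h(t))$ satisfies

$$\bar c\le c^0+C\epsilon\,\mathsf T\bar c,\qquad c_j^0:=Cb_j(h_0)+C_R2^{-j}.$$

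Here $C$ depends only on $\delta$ and $M$. Fix $\epsilon$ with $C\epsilon\le1/6$. Iteration gives

$$\bar c\le c^*(h_0):=\sum_{k\ge0}(\mathsf T/6)^kc^0.$$

The map $h_0\mapsto c^*(h_0)$ is continuous from $B$ to $\ell^1$, so these sequences have uniformly small tails on $\mathcal K$. Therefore all $h(t)$, $t\le T_\kappa$, lie in a compact set $\mathcal C\subset B$ that is independent of $\kappa$ and of the datum.

Apply Lemma 3 with this set $\mathcal C$, freezing the front after time $T_\kappa$. Uniform continuity gives $T\in(0,T_0]$, depending only on $\mathcal K$, such that $\Theta(t)\le\epsilon'/2$ for $t\le\min\{T,T_\kappa\}$. By maximality, $T_\kappa\ge T$.

*Step 3: the limit.* On $[0,T]$, the fronts $h^\kappa$ lie in one compact class $\mathcal H$. Along a sequence $\kappa\to0$ they converge to some $h\in C([0,T];B)$. By Lemma 3, $\mathcal N[h^\kappa]\to\mathcal N[h]$ uniformly. Since $\mathcal J_\kappa$ is an approximate identity, $h_t=\mathcal N[h]$. We have obtained a classical solution with $a\ge\delta$.

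The same compactness argument, together with uniqueness, shows that the solution map $\mathcal K\to C([0,T];\mathcal O)$ is continuous. Uniqueness also lets us glue local solutions into a maximal one.

*Step 4: dependence up to the maximal time.* Let $\mathbf w_k,\mathbf w$ be maximal solutions, viewed as curves in $\mathcal O$, with $\mathbf w_k(0)\to\mathbf w(0)$. Let $\tau$ be the supremum of those $t$ for which $\mathbf w_k$ exists on $[0,t]$ for large $k$ and converges uniformly there to $\mathbf w$. By Step 3, $\tau>0$.

Suppose that $\tau<T^*(\mathbf w(0))$. Choose $t_k\uparrow\tau$ so slowly that $\sup_{[0,t_k]}\|\mathbf w_k-\mathbf w\|\to0$. The points $\mathbf w_k(t_k)$ and their limit $\mathbf w(\tau)$ form a compact subset of $\mathcal O$. Step 3, applied to this set, extends the convergence beyond $\tau$. This contradiction proves both continuous dependence and lower semicontinuity. ∎

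### Proof of Theorem 1(d)

Suppose that $T^*<\infty$, that $\min\{h,1-h,a\}\ge2\delta$, and that $\{h(t)\}$ is relatively compact in $B$. Lemma 3, applied to stationary fronts, bounds $q^-$. Since $a>0$,

$$h_t\le-2\alpha q^-+g\le M_1$$

for some $M_1>0$.

Fix $0<\tau<\min\{1,T^*\}$ with $(M_1+1)\tau\le\delta$. For $t_1\in[\tau,T^*)$ define

$$\tilde h(t)=h(t_1)-(M_1+1)(t_1-t),\qquad t_1-\tau\le t\le t_1.$$

Then $\tilde h(t)\le h(t)-(t_1-t)$. Let $\tilde u$ solve the parabolic problem in (1.1) with front $\tilde h$ and pulled-back initial datum $-\zeta$. Then $\tilde u\le0$, and at time $t_1-\tau$ we have $\tilde u\le-\tau$ on $\{z>h\}$. The maximum principle gives

$$|u^+|\le\tau^{-1}\|u_0\|_\infty|\tilde u|\quad\text{in }\{h<z<1,\ t_1-\tau\le t\le t_1\}.$$

At time $t_1$ the two fronts coincide. Lemma 3 bounds $\nabla\tilde u$ independently of $t_1$, so $q^+$ is bounded. Hence $h_t$ is bounded.

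Lemma 3, applied from time $T^*-\tau$, now shows that the orbit is relatively compact in $\mathcal O$. The uniform lifespan from Step 2 extends the solution beyond $T^*$, a contradiction. The last assertion of (d) follows because $C^{1+s}$ embeds compactly in $B$. ∎

## 7. Smoothing and non-existence

**Proposition 5.** Consider a classical solution on $[0,T]$, and let $0<s<1$. Suppose that either $a(y_*,t_*)>0$ and $t_*>0$, or $a(y_*,t_*)<0$ and $t_*<T$. Then $h(\cdot,t)$ is bounded in $C^{1+s}$ near $y_*$, uniformly for $t\in[0,T]$ near $t_*$.

*Proof.* Let $\bar U=U(y_*,t_*)$ and $\bar a=a(y_*,t_*)$. Given $\epsilon>0$, choose $R\le1$ so small that $t_0:=t_*-R\operatorname{sgn}\bar a$ lies in $[0,T]$ and

$$|U-\bar U|\le\epsilon\quad\text{for }|x-y_*|\le2R,\quad t\in I:=[t_*-R,t_*+R]\cap[0,T].$$

For $\iota>0$, define on $\mathbb R^d\times I$ the weights

$$w_j(y,t)=\iota+\big(1+2^j\min\{(R-|y-y_*|)_+,\ |t-t_0|\}\big)^{-s}.$$

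They satisfy

$$w_i(x,t)\le2^{s|i-j|}\big(1+2^j|x-y|+2^j|t-t_1|\big)\,w_j(y,t_1).\tag{7.1}$$

The number $Z=\sup_{j,y,t}2^j|\Delta_jh(y,t)|/w_j(y,t)$ is finite, because $h$ is Lipschitz. Writing derivatives of $\Delta_ih$ as convolutions with $\Delta_ih$ and using (7.1), we get

$$|\nabla^k\Delta_ih|\le CZ\,2^{(k-1)i}w_i,\qquad k\le2.\tag{7.2}$$

Since $s<1$, inequalities (2.1), (7.1) and (7.2) imply $F_j(h(t);y)\le C_sZw_j(y,t)$.

For $|y-y_*|\le R$, apply Lemma 4 with $\kappa=0$. Since $F_j(t_0)\le C$, the first and last terms of (5.1) are at most $C_Rw_j(y,t_1)$. By (7.1), the integral term is at most $C_s\epsilon Zw_j(y,t_1)$. For $|y-y_*|>R$ we have $w_j\ge1$, and the Lipschitz bound suffices. Therefore

$$Z\le C_R+C_s\epsilon Z,$$

where $C_s$ is independent of $\epsilon$, $R$ and $\iota$.

Choose $\epsilon$ with $C_s\epsilon\le1/2$ and let $\iota\to0$. Near $(y_*,t_*)$, (7.2) becomes $|\nabla^k\Delta_jh|\le C2^{j(k-1-s)}$ for $k\le2$. Summing over $j$ gives the $C^{1+s}$ bound. ∎

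*Proof of Theorem 2.* The first assertion is Proposition 5 with $t_*=0$.

For the second, choose $0<s'<s<1$, with $s'>1-(n+1)/p$ in the Sobolev case. Every solvable datum with $\min a(\cdot,0)<0$ lies in one of the countably many closed sets

$$\{\|h_0\|_{C^{1+s}(V)}\le k\},\qquad k\in\mathbb N,\quad V\text{ a small ball with rational centre and radius}.$$

Each of these sets has empty interior. Indeed, for $x_0\in V$, a cutoff of $|x-x_0|^{1+s'}$ belongs to the space of fronts under consideration but not to $C^{1+s}(V)$. Adding an arbitrarily small multiple of it to $h_0$ leaves the set. ∎

## 8. Analyticity

We prove Theorem 1(c). Fix $t_*\in(0,T)$ and $s=1/2$.

*Step 1: the functional setting.* By Proposition 5, $h(t)$ is bounded in $C^{1+s}(\mathbb T)$ for $t$ near $t_*$. Since $h_t$ is bounded, interpolation gives $\nabla h\in C^{s,s/2}$.

The pulled-back functions are weak solutions of

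$$\mathbf 1_\pm\partial_t\hat u^\pm=\operatorname{div}(\mathsf A^\pm\nabla\hat u^\pm)+\mathsf b^\pm\cdot\nabla\hat u^\pm,\qquad\hat u^\pm=-\zeta\ \text{ on }\partial\Omega.\tag{8.1}$$

The matrices $\mathsf A^\pm$ are uniformly elliptic, and are polynomial in $\zeta$, $\nabla h$, $h^{-1}$ and $(1-h)^{-1}$. The vectors $\mathsf b^\pm$ are polynomial in these quantities and $h_t$. To obtain this form, divide the transformed equations by the Jacobians $h$ and $1-h$, which are $C^1$.

We use the divergence-form Schauder theory ([L, Chapters IV and VI]; [GT, Section 8.11]) in the following form. Suppose that $\mathsf A$ is uniformly elliptic, that $\mathsf A,\mathsf F\in C^{s,s/2}$, and that $\mathsf b,f$ are bounded. Then

$$u_t=\operatorname{div}(\mathsf A\nabla u+\mathsf F)+\mathsf b\cdot\nabla u+f,$$

with zero boundary values and compatible $C^{1+s}$ initial data, has a unique weak solution. Its $C^{1+s,(1+s)/2}$ norm is bounded linearly by the norms of the initial datum, $\mathsf F$ and $f$, uniformly on time intervals of length at most one. The elliptic analogue holds in $C^{1+s}$.

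Apply this to $\hat u^-+\zeta$ and to $(t-t')(\hat u^++\zeta)$, with $t'$ slightly below $t_*$. It follows that $\hat u^\pm(t)$ is bounded in $C^{1+s}$ near $t_*$. Thus $q^\pm(t)$ and $h_t(t)$ are bounded in $C^s$.

Relabel $[t_*-\tau/2,t_*+\tau/2]$ as $[0,\tau]$. In Steps 2 and 3, constants are independent of small $\tau$, and $o(1)$ refers to $\tau\to0$. Define the Banach spaces

$$
\begin{aligned}
\mathbb Y&=\{f\in C(\mathbb T\times[0,\tau]):\ \sup_t\|f(t)\|_{C^s}<\infty\},\\
\mathbb X&=\{k\in C^1(\mathbb T\times[0,\tau]):\ k(0)=0,\ \ \nabla k,\,k_t\in\mathbb Y\}.
\end{aligned}
$$

For $(\theta,V)\in\mathbb R\times\mathbb R^d$ near $(1,0)$, put $\partial^{\theta,V}=\theta^{-1}(\partial_t-V\cdot\nabla_x)$. For small $k\in\mathbb X$, solve (1.1) with front $h+k$, initial humidity $u^+(0)$, and $\partial^{\theta,V}$ in place of $\partial_t$. With the resulting $\mathcal N$, set

$$\mathcal F(k,\theta,V)=\partial^{\theta,V}(h+k)-\mathcal N.$$

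The transformed equations again have the form (8.1), with coefficients analytic in $(k,\theta,V)$. The Schauder estimates and a Neumann series show that $\mathcal F$ is real analytic with values in $\mathbb Y$. (Continuity of $q^-$ in time follows from Lemma 3.) Also $\mathcal F(0,1,0)=0$.

Let a dot denote the derivative in the direction $k$ at $(0,1,0)$. We claim that

$$\mathcal Lk:=\partial_k\mathcal F(0,1,0)k=k_t+\alpha\dot q^--\beta\dot q^+$$

is an isomorphism $\mathbb X\to\mathbb Y$ for small $\tau$.

*Step 2: the linearized fluxes.* Put

$$\|k\|_*=\sup_t\|k\|_{C^{1+s}}+\|k_t\|_\infty,\qquad\mathsf n=\sup_t\Big(\|k\|_{C^{1+s/2}}+\sum_\pm\|\dot{\hat u}^\pm\|_{C^1}\Big).$$

Differentiate (8.1). Since $h_t$ occurs only in $\mathsf b^+$, the Schauder estimates give

$$\sup_t\|\dot{\hat u}^\pm\|_{C^{1+s}}+\|\dot q^\pm\|_{\mathbb Y}\le C\|k\|_*.\tag{8.2}$$

By (4.5), $\|\dot{\hat u}^\pm\|_\infty\le C\|k\|_\infty\le C\tau\|k\|_*$. Interpolation then yields

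$$\|\dot q^\pm\|_\infty\le C\mathsf n,\qquad\mathsf n\le o(1)\|k\|_*.\tag{8.3}$$

Fix $y$, a scale $r=2^{-j}\le r_0$, and a packet $\phi$ of size $A$. Construct $\ell$ and $W^\pm$ from $h$ as in Section 5. Identity (5.4) uses only the bulk equations and the slope of $\ell$. For small $\iota$, it therefore holds with the same $W^\pm$ for the front $h+\iota k$ and the affine function $\ell+\iota k(y,t)$.

We differentiate its time-integrated form at $\iota=0$. This is legitimate because the functions $v^\pm$, extended by zero, are Lipschitz in $\iota$. We have

$$\dot\eta=k(x,t)-k(y,t),\qquad\dot\ell_t=k_t(y,t).$$

In the respective phases,

$$v^+=\hat u^+\Big(x,\frac{\sigma-\eta}{1-h}\Big),\qquad v^-=\hat u^-\Big(x,\frac{\eta-\sigma}h\Big).$$

Since $\dot{\hat u}^\pm=0$ at $\zeta=0$, these formulas give $|\dot v^\pm|\le C\mathsf n(r\langle x\rangle+|\sigma|)$. Outside the phase, $\dot v^\pm=0$. Moreover $|\eta|\le Cr^{1+s}\langle x\rangle^3$ by (2.2).

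We estimate the differentiated right side of (5.4) as before. First, $\dot{\mathcal E}=O(A\mathsf nr^2)$. The derivative of the second double integral is $O(Ar(\mathsf n+\|k_t\|_\infty))$. The derivative of the first is bounded by

$$CA\mathsf n\Big(r^2+r^{-1}\int\rho\,\langle x\rangle\,|\eta|\,dx\Big)\le CA\mathsf nr^s.$$

The differentiated left side is

$$\int\big(\dot q^\pm W^\pm+q^\pm\dot\eta\,W^\pm_\sigma\big)(x,\eta)\,dx.$$

By (5.3) and the $C^s$ bounds on $q^\pm$ and $\nabla h$, it equals

$$\int\dot q^\pm\phi+q^\pm(y,t)\int k\,\lambda_\pm(\nabla h(y,t),D)\phi+O(A\mathsf nr^s).$$

In the second term, replace $U(y,t)$ by $U(y,0)$. By uniform continuity of $U$, the vanishing moments and (2.2), this costs $o(1)Ar^s\|k\|_*$. Let $L$ be given by (5.6) with $\bar U=U(y,0)$. Using (8.3), we conclude that

$$\Big|\int(\alpha\dot q^--\beta\dot q^+)\phi-\int k\,L(D)\phi-\beta\dot{\mathcal E}'\Big|\le CAr^s\big(o(1)\|k\|_*+\|k_t\|_\infty\big).\tag{8.4}$$

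*Step 3: invertibility.* For $\vartheta\in[0,1]$, let

$$\mathcal L_\vartheta=\vartheta\mathcal L+(1-\vartheta)(\partial_t+|D|),\qquad f=\mathcal L_\vartheta k.$$

By (8.3),

$$\|k_t\|_\infty\le\|f\|_\infty+C\mathsf n\le\|f\|_\infty+o(1)\|k\|_*.\tag{8.5}$$

For $0\le t\le t_1\le\tau$, take

$$\phi(t)=e^{-(t_1-t)(\vartheta L(D)+(1-\vartheta)|D|)}K_j(\cdot-y).$$

Since $a>0$, this is a packet of size $A=e^{-c(t_1-t)/r}$, uniformly in $\vartheta$ and $y$. Also $|\int f\phi|\le CAr^s\|f\|_{\mathbb Y}$. Integrate $\frac d{dt}\int k\phi$ from $0$ to $t_1$, and use (8.4), (8.5) and the bound on $\dot{\mathcal E}$. This gives

$$|\Delta_jk(y,t_1)|\le Cr^{1+s}\big(\|f\|_{\mathbb Y}+o(1)\|k\|_*\big).$$

For $r>r_0$, the same bound follows from $\|k\|_\infty\le\tau\|k\|_*$.

The dyadic characterization of $C^{1+s}$ and (8.5) now give $\|k\|_*\le C\|f\|_{\mathbb Y}$ for small $\tau$. The equation and (8.2) then bound $k_t$ in $\mathbb Y$. Hence

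$$\|k\|_{\mathbb X}\le C\|\mathcal L_\vartheta k\|_{\mathbb Y},\qquad0\le\vartheta\le1.$$

The operator $\mathcal L_0$ is onto. This follows from Duhamel's formula and the estimate $\|e^{-t|D|}\Delta_jf\|_\infty\le Ce^{-c2^jt}\|\Delta_jf\|_\infty$ for $j\ge1$. By the method of continuity, $\mathcal L=\mathcal L_1$ is an isomorphism.

*Step 4: the parameter trick.* The analytic implicit function theorem gives an analytic map $(\theta,V)\mapsto k_{\theta,V}\in\mathbb X$ with $\mathcal F(k_{\theta,V},\theta,V)=0$. The change of variables $(x,t)\mapsto(x+tV,\theta t)$ turns $h+k_{\theta,V}$ into the front of a classical solution of (1.1)–(1.2) with the same data as the given solution. By Theorem 1(b),

$$h(x+tV,\theta t)=h(x,t)+k_{\theta,V}(x,t).$$

Fix $x$ and take $t=\tau/2$. The right side is analytic in $(\theta,V)$, and $(\theta,V)\mapsto(x+tV,\theta t)$ is an affine isomorphism. So $h$ is analytic near $(x,\tau/2)$, which is the point $(x,t_*)$ in the original time variable. This completes the proof of Theorem 1. ∎

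## References

[A] S. Angenent, Nonlinear analytic semiflows, *Proc. Roy. Soc. Edinburgh Sect. A* 115 (1990).

[AFM] M. Ablowitz, A. Fokas, Z. Musslimani, On a new non-local formulation of water waves, *J. Fluid Mech.* 562 (2006).

[AMW] H. Abels, B.-V. Matioc, C. Walker, Well-posedness of the gravity-driven Muskat problem in the critical Besov space $B^{1+1/p}_{p,1}(\mathbb R)$, arXiv:2612.15014.

[AN] D. Apushkinskaya, A. Nazarov, The normal derivative lemma and surrounding issues, *Russian Math. Surveys* 77 (2022).

[AS] F. Abedin, R. Schwab, Regularity for a special case of two-phase Hele-Shaw flow via parabolic integro-differential equations, arXiv:2008.01272.

[CHN] K. Chen, R. Hu, Q.-H. Nguyen, Schauder-type estimates and well-posedness for nonlocal quasilinear evolution equations in fluid dynamics, arXiv:2604.10682.

[CK] S. Choi, I. Kim, Two phase Stefan-type problem: regularization near initial data by phase dynamics, arXiv:1012.1277.

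[CNX] K. Chen, Q.-H. Nguyen, Y. Xu, The Muskat problem with $C^1$ data, *Trans. Amer. Math. Soc.* 375 (2022).

[D] A. Damlamian, Some results on the multi-phase Stefan problem, *Comm. Partial Differential Equations* 2 (1977).

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[IT] A. Il'ichev, G. Tsypkin, Catastrophic transition to instability of evaporation front in a porous medium, *Eur. J. Mech. B Fluids* 27 (2008).

[L] G. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.

[LP] F. Lippoth, G. Prokert, Well-posedness for a moving boundary model of an evaporation front in a porous medium, *J. Math. Fluid Mech.* 21 (2019); arXiv:1702.04530.

[LZ] Y. Lian, K. Zhang, Boundary pointwise $C^{1,\alpha}$ and $C^{2,\alpha}$ regularity for fully nonlinear elliptic equations, *J. Differential Equations* 269 (2020).

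[N] H. Q. Nguyen, Global solutions for the Muskat problem in the scaling invariant Besov space $\dot B^1_{\infty,1}$, arXiv:2103.14535.

[NP] H. Q. Nguyen, B. Pausader, A paradifferential approach for well-posedness of the Muskat problem, arXiv:1907.03304.

[PSS] J. Prüss, J. Saal, G. Simonett, Existence of analytic solutions for the classical Stefan problem, *Math. Ann.* 338 (2007).

[R] S. Richardson, Hele Shaw flows with a free boundary produced by the injection of fluid into a narrow channel, *J. Fluid Mech.* 56 (1972).
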